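\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}
\title[Tangential Thickness and $K$-Theory]{Tangential Thickness of
Homotopy Lens Spaces via $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Kwasik--Schultz calculation of tangential
thickness for homotopy lens spaces whose fundamental groups have odd
prime order. The upper bounds follow from one identity for Adams
operations, and the lower bounds from a cellular compression. Neither
the Segal Conjecture nor the Cohen--Moore--Neisendorfer theorem is used.
The proof also locates the exceptional value which the original
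calculation leaves open, and shows that the conjectured value is not
always correct.
\end{abstract}

\maketitle

\section{Introduction}

Closed manifolds which are not homeomorphic may become so after
multiplication by $\R^k$. By Mazur's theorem \cite{Maz} and its
topological analog, this happens for large $k$ exactly when the manifolds
are tangentially homotopy equivalent. S.~Kwasik and R.~Schultz \cite{KS}
asked for the least such $k$, and their main result is a calculation for
lens spaces and fake lens spaces. The purpose of this paper is to give a
simpler proof of that result.

\medskip\noindent
\textsc{The framework. }
Following \cite{KS}, a homotopy equivalence $f:N\to M$ of closed
topological manifolds has {\bf tangential thickness} $\leq k$ if
$f\times\mathrm{Id}(\R^k)$ is homotopic to a homeomorphism.

Throughout, $p$ is an odd prime, $n\geq 3$, and $M$ is a closed
topological manifold homotopy equivalent to a $(2n-1)$-dimensional lens
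space with fundamental group $\Z_p$. Write $\eta(f)\in[M,G/\Top]$ for the
normal invariant of $f$; the group operation is Whitney sum. Let $\theta$
be the set of normal invariants of tangential homotopy equivalences to
$M$. For $k\geq 3$ let $\theta_k$ be the set of normal invariants of those
with thickness $\leq k$, and put $\theta_2=0$. In \cite{KS} these sets are
written $\theta_k([M,G/\Top])$. Finally, let $p^\nu$ be the largest power
of $p$ dividing $n$, and set
\[
t=\left[\frac{n}{p-1}\right],\qquad m=\left[\frac{n-1}{p-1}\right].
\]
Thus $t=m+1$ if $n\equiv 0$ mod $p-1$, and $t=m$ otherwise.

\medskip\noindent
\textsc{Statements of results. }
The first statement contains Theorems 6 and 7 of \cite{KS}, together with
the geometric interpretation given by Theorem 5 of that paper.

\begin{thm}[Kwasik--Schultz]\label{main}
The set $\theta$ is a cyclic group of order $p^m$, the $\theta_k$ form an
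increasing sequence of subgroups, and $\theta_3=0$. For $k\geq 3$, a
homotopy equivalence $f:N\to M$ has tangential thickness $\leq k$ if and
only if $\eta(f)\in\theta_k$. Moreover:
\begin{itemize}
\item[(i)] $\theta_k=\theta$ for $k\geq 2t+2$.
\item[(ii)] If $n\not\equiv 0$ {\rm mod} $p-1$, then
$\theta_{2j+2}/\theta_{2j}\cong\Z_p$ for $1\leq j\leq t$. If
$n\equiv 0$ {\rm mod} $p-1$, this holds for all but exactly one value
$j_0$ in that range, and for $j=j_0$ the quotient is trivial.
\item[(iii)] Each $\theta_{2j+1}$ is equal to $\theta_{2j}$ or to
$\theta_{2j+2}$.
\end{itemize}
\end{thm}

The proof computes the orders of the groups, so it gives more.

\begin{thm}\label{sharp}
If $n\equiv 0$ {\rm mod} $p-1$, then $j_0=\nu+1$. For every $n$ and every
$j\geq 1$ one has $\theta_{2j+1}=\theta_{2j}$, unless $p=3$ and $n=2j$.
\end{thm}

Kwasik and Schultz proved that $j_0=1$ when $n\leq (p-1)^2$, and
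conjectured that $j_0=1$ always \cite[Section 7]{KS}. By
Theorem~\ref{sharp} this fails exactly when $p(p-1)$ divides $n$. For
example, if $p=3$ and $\dim M=11$, then $\theta_4$, $\theta_6$, $\theta_8$
have orders $3$, $3$, $9$.

We also recover Theorem 8 of \cite{KS}, in which no homotopy equivalence
is specified.

\begin{thm}[Kwasik--Schultz]\label{qual}
{\rm (i)} Let $1\leq j\leq t$, with $j\neq j_0$ if $n\equiv 0$ {\rm mod}
$p-1$. Then there is a manifold $N$, tangentially homotopy equivalent to
$M$, such that $N\times\R^k$ and $M\times\R^k$ are homeomorphic for
$k=2j+2$ but not for $k=2j$.

{\rm (ii)} If $N$ is tangentially homotopy equivalent to $M$ and
$k\geq\max(3,2t+2)$, then $N\times\R^k$ and $M\times\R^k$ are homeomorphic.
\end{thm}

The condition $k\geq 3$ in (ii) matters only when $t=0$, and it is
implicit in \cite{KS}. The separate results of that paper on thickness
$1$ and $2$ are not considered here.

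\medskip\noindent
\textsc{Relation to earlier work. }
The proof in \cite{KS} identifies $\theta$ by means of the splitting
$SG_{(p)}\simeq J_p\times\mathrm{Cok}\,J_p$, the Adams splitting of
$K$-theory, the Segal Conjecture for $\Z_p$, and calculations of
$\pi_*(G/O)\to\pi_*(G/\Top)$. It controls the filtration by the theorem of
Cohen, Moore and Neisendorfer \cite{CMN}, and it uses the Characteristic
Variety Theorem to compare group structures. None of these results is
needed below. Surgery and Sullivan's description of $G/\Top[\frac12]$,
both also used in \cite{KS}, reduce the problem to finding the possible
$K$-theoretic degrees of maps $M\times S^{k-1}\to S^{k-1}$. That problem
is solved with basic $K$-theory, the transfer of a finite covering, and
Serre's theorems on homotopy groups of spheres.

Several ideas are borrowed. The criterion in Proposition~\ref{surgery},
the use of the transfer and of the $p$-local stable range, and the
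treatment of self-equivalences in the proof of Theorem~\ref{qual} come
from \cite{KS}. Lemma~\ref{adams} is a parametrized form of the classical
use of unstable $K$-theory operations to bound $e$-invariants
(\textit{cf.} \cite{AdJ}, \cite{AA}). Lemma~\ref{compress} is an argument
of the kind used by Toda \cite{Toda}, and the use of such compressions on
skeleta of $B\Sym_p$ to produce unstable classes is modeled on Gray's work
on the image of $J$ \cite{Gray1}, \cite{Gray2}. The splitting of a top
cell in Proposition~\ref{extra} follows Atiyah \cite{AtT}.

\medskip\noindent
\textsc{Outline of this paper. }
Section 2 translates the problem into $K$-theory. Sections 3 and 4 give
upper and lower bounds for the order of $\theta_k$, and Section 5 compares
them. Propositions~\ref{drop} and~\ref{extra} are needed only when
$n\equiv 0$ mod $p-1$. Section 6 comments on the case excluded from
Theorem~\ref{sharp}.

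\section{Tangential Thickness and $K$-Theoretic Degrees}

Let $SG_k$ be the monoid of degree one self-maps of $S^{k-1}$, and let
$SG$ be the limit under suspension. A map $g:X\to SG_k$ on a compact space
extends radially to a proper map $\widehat g:X\times\R^k\to\R^k$.

We use three standard facts from surgery theory \cite{Wall},
\cite{KirSie}, \cite{MM}.
\begin{itemize}
\item[(S1)] Elements of $[M,G/\Top]$ are stable classes of pairs
$(\xi,\varphi)$, where $\xi$ is an $\R^k$-bundle over $M$ and
$\varphi:E(\xi)\to\R^k$ is proper and has degree $\pm1$ on each fiber. The
corresponding normal map is the transverse inverse image
$\varphi^{-1}(0)\to M$. Sending $g$ to $(M\times\R^k,\widehat g)$ defines
a homomorphism $\iota:[M,SG]\to[M,G/\Top]$, and $f$ is tangential if and
only if $\eta(f)$ is in its image.
\item[(S2)] (The $\pi$--$\pi$ Theorem.) Let $W$ be a compact connected
manifold of dimension $\geq 6$ whose boundary is connected, with
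$\pi_1(\partial W)\to\pi_1(W)$ an isomorphism. If simple homotopy
equivalences of manifold pairs $\Phi_i:(V_i,\partial V_i)\to(W,\partial W)$,
$i=0,1$, have equal normal invariants, then $\Phi_1\simeq\Phi_0F$ for some
homeomorphism $F:V_1\to V_0$.
\item[(S3)] The odd-dimensional surgery groups of $\Z_p$ vanish
\cite{Bak}. Hence every element of $[M,G/\Top]$ is the normal invariant of
a homotopy equivalence.
\end{itemize}

\begin{prop}\label{surgery}
For $k\geq 3$, a homotopy equivalence $f:N\to M$ has tangential thickness
$\leq k$ if and only if $\eta(f)\in\iota[M,SG_k]$. Consequently
$\theta_k=\iota[M,SG_k]$ and $\theta=\iota[M,SG]$.
\end{prop}

\begin{proof}
Let $F$ be a homeomorphism homotopic to $f\times\mathrm{Id}(\R^k)$. The
second component $\varphi:M\times\R^k\to\R^k$ of $F^{-1}$ is proper and
transverse to $0$, and the projection of $\varphi^{-1}(0)\cong N$ to $M$
is homotopic to $f$. Hence $\varphi$ has degree $\pm1$ on the fibers, and
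$(M\times\R^k,\varphi)$ represents $\eta(f)$. After a reflection the degree
is $1$. Restricting $\varphi/|\varphi|$ to a large sphere in each fiber
gives $g:M\to SG_k$ with $\widehat g$ properly homotopic to $\varphi$. Thus
$\eta(f)=\iota(g)$.

Conversely, let $\eta(f)=\iota(g)$ with $g:M\to SG_k$, and put
$W=M\times D^k$. The self-equivalence $\Phi_0(b,v)=(b,\widehat g(b,v))$ of
$(W,\partial W)$ has normal invariant $\iota(g)$. As a self-map of $W$ it
is homotopic to the identity, so its torsion is zero. Attach an
$h$-cobordism to the boundary of $N\times D^k$ so as to cancel the torsion
of $f\times\mathrm{Id}(D^k)$. This gives
$\Phi_1:(V,\partial V)\to(W,\partial W)$ with zero torsion and normal
invariant $\eta(f)$. By Poincar\'e duality both maps are simple on the
boundary as well, so (S2) shows that $\Phi_1$ is homotopic to a
homeomorphism. An $h$-cobordism of dimension $\geq6$ with one end removed
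is a half-open collar, so $\mathrm{Int}\,V\cong N\times\R^k$. Restriction
to interiors now gives the required homeomorphism.

The last assertion follows from (S1) and (S3).
\end{proof}

Let $X$ be a connected finite complex and let $g:X\to SG_k$. The one point
compactification of $\widehat g$ is a map $X_+\wedge S^k\to S^k$, and so
defines a stable cohomotopy class of $X$. Its image
\[
d(g)\in 1+\widetilde K(X)
\]
under the Hurewicz map $h:\pi^0(X)\to K(X)$ to complex $K$-theory will be
called the {\bf degree} of $g$. It is unchanged by stabilization and takes
composition in $SG$ to multiplication. Write $D_k(X)$ and $D(X)$ for the
images of $[X,SG_k]$ and $[X,SG]$ under $d$.

We use Sullivan's theorem in the following form (\cite[Chapter 6]{Sul};
see also \cite[Chapters 4--5]{MM}, \cite[Chapter V]{May}).
\textit{Oriented topological bundles have natural $KO[\frac12]$ Thom
classes. Assigning to $(\xi,\varphi)$ the ratio of the Thom class pulled
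back by $\varphi$ to the Thom class of $\xi$ gives a bijection}
\[
[X,G/\Top]\otimes\Z[\tfrac12]\longrightarrow
1+\widetilde{KO}(X)\otimes\Z[\tfrac12].
\]
For the pair $(X\times\R^k,\widehat g)$, the complexification of this
ratio is $d(g)$ by definition. Complexification is injective once $2$ is
inverted. Also $[M,G/\Top]$ and $\widetilde K(M)$ are finite $p$-groups,
since $G/\Top$ and $BU$ have homotopy only in even degrees. Therefore
$\iota(g)=0$ if and only if $d(g)=1$, and we obtain compatible isomorphisms
\begin{equation}\label{translate}
\theta\cong D(M),\qquad \theta_k\cong D_k(M)\quad(k\geq3).
\end{equation}

Let $R=\Z[x]/(x^p-1)$ be the complex representation ring of $\Z_p$, and
let $I=(x-1)$. Let $L^i$ be the $i$-skeleton of $B\Z_p=S^\infty/\Z_p$ in
its usual cell structure, and put $L=L^{2n-1}$. Passing from
representations to flat bundles gives isomorphisms
\[
K(M)\cong K(L)\cong K(L^{2n-2})\cong R/I^n
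\]
(\cite[Section 2.7]{AtK}, \cite{Kam}). Every $(2n-1)$-dimensional $\Z_p$
lens space is the $(2n-1)$-skeleton of a model for $B\Z_p$. So there are
maps $M\to L$ and $L\to M$ inducing the identity on $\Z_p$, and hence on
$R/I^n$. It follows that $D_k(M)=D_k(L)$ and $D(M)=D(L)$. We denote these
groups by $D_k$ and $D$. Put
\[
w=1+x+\cdots+x^{p-1}-p\in I .
\]

\begin{lem}\label{algebra}
In $R/I^n$ the following hold.
\begin{itemize}
\item[(i)] The additive order of $w$ is $p^m$.
\item[(ii)] The set $1+\Z w$ is a cyclic group under multiplication, and
the order of $1+aw$ is the additive order of $aw$.
\item[(iii)] The Adams operation $\psi^p$ vanishes on $I/I^n$. The
elements of $I/I^n$ fixed by $\psi^r$ for all $r$ prime to $p$ are the
multiples of $w$.
\end{itemize}
\end{lem}

\begin{proof}
Evaluation at $\zeta=e^{2\pi i/p}$ is injective on $I$. It maps $I^n$ onto
the ideal $(1-\zeta)^n$ of $\Z[\zeta]$, and $w$ to $-p$. Since
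$(p)=(1-\zeta)^{p-1}$, we have $p^sw\in I^n$ if and only if
$(s+1)(p-1)\geq n$, which proves (i). As $w^2=-pw$, the rule
$1+aw\mapsto 1-ap$ is an isomorphism onto the group of units congruent to
$1$ mod $p$ in $\Z/p^{m+1}$, which proves (ii). Finally $\psi^r(x)=x^r$,
and $\sum_{r=1}^{p-1}\psi^r(x^a-1)=w$ for $0<a<p$. Since $p-1$ acts
invertibly on $I/I^n$, this proves (iii).
\end{proof}

\section{Restrictions on Degrees}

All of our upper bounds come from the following identity.

\begin{lem}\label{adams}
Let $X$ be a connected finite complex, let $j\geq0$, and let
$d\in D_{2j+3}(X)$. Then
\[
2r^j(\psi^rd-d)=0\qquad\text{for all } r\geq1 .
\]
\end{lem}

\begin{proof}
Write $d=d(g)$, and let $\gamma:X\times S^{2j+2}\to S^{2j+2}$ be adjoint to
$g$. If $\beta$ generates $\widetilde K(S^{2j+2})$, then
$K(X\times S^{2j+2})=K(X)[\beta]/(\beta^2)$ and
\[
\gamma^*\beta=c+d\beta\qquad\text{for some } c\in K(X).
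\]
The coefficient of $\beta$ is $d$ because the coboundary of the pair
$X\times(D^{2j+3},S^{2j+2})$ kills $K(X)$ and takes $\beta$ to the Thom
class. Squaring gives $2cd=0$. Since $d$ is a unit, $2c=0$, and so
$\gamma^*(2\beta)=2d\beta$.

The ideal $K(X)\beta$ is the kernel of restriction to $X$, so the exterior
powers $\lambda^r$ preserve it. Its square is zero, so they are additive on
it. On the sphere, Newton's formula reads
$(-1)^{r-1}r\lambda^r\beta=\psi^r\beta=r^{j+1}\beta$, whence
$\lambda^r\beta=(-1)^{r-1}r^j\beta$. It follows that
\[
\lambda^r(a\beta)=(-1)^{r-1}r^j\,\psi^r(a)\,\beta\qquad(a\in K(X)).
\]
Indeed, both sides are additive in $a$ and agree on line bundles, so the
splitting principle applies. The lemma is now the equation
$\lambda^r\gamma^*(2\beta)=\gamma^*\lambda^r(2\beta)$.
\end{proof}

\begin{cor}\label{upper}
The group $D$ is contained in $1+\Z w$, so it is cyclic of order at most
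$p^m$. Moreover $|D_{2j+2}|\leq|D_{2j+3}|\leq p^j$ for all $j\geq0$.
\end{cor}

\begin{proof}
Let $1+y\in D_{2j+3}$, and apply Lemmas~\ref{algebra} and~\ref{adams}.
Taking $r$ prime to $p$ shows that $y\in\Z w$. Taking $r=p$ shows that
$p^jy=0$.
\end{proof}

If $n\equiv0$ mod $p-1$, attaching one more cell to $L$ raises the order
of $w$, and this improves the bound.

\begin{prop}\label{drop}
Suppose that $n\equiv0$ {\rm mod} $p-1$ and $\nu<j\leq m$. Then
$|D_{2j+2}|\leq p^{j-1}$. The same bound holds for $D_{2j+3}$, unless $p=3$
and $n=2j+2$.
\end{prop}

\begin{proof}
Let $k$ be $2j+2$ or $2j+3$, as in the statement. Serre's finiteness
theorem and the evaluation fibration $SG_k\to S^{k-1}$ show that
$\pi_i(SG_k)$ is finite for $i>k-1$ if $k$ is even, and for $i>2k-3$ if $k$
is odd. Now $n=(p-1)(m+1)\geq2j+2$, with equality only if $p=3$. Hence
$\pi_{2n-1}(SG_k)$ is finite, say of order $\ell$.

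Let $\rho\in\pi_{2n-1}(L)$ be the attaching class of the top cell of
$L^{2n}$, and put $X=L\cup_{\ell\rho}e^{2n}$. Every map $g:L\to SG_k$
extends to a map $g':X\to SG_k$. The identity of $L$ extends to a map
$X\to L^{2n}$ of degree $\ell$ on the top cell. Both spaces have integral
cohomology only in even degrees, and this map is injective on cohomology;
in degree $2n$ it is the inclusion $\Z_p\to\Z_{p\ell}$. By the
Atiyah--Hirzebruch spectral sequence, $K(L^{2n})=R/I^{n+1}$ injects into
$K(X)$. So Lemma~\ref{algebra}, with $n+1$ in place of $n$, shows that $w$
has order $p^{m+1}$ in $K(X)$.

By Corollary~\ref{upper} we have $d(g)=1+aw$ for an integer $a$. Hence
\[
d(g')=1+aw+z,
\]
where $z$ comes from $\widetilde K(X/L)=\widetilde K(S^{2n})$ and therefore
satisfies $\psi^rz=r^nz$. Localize at $p$. Lemma~\ref{adams} with $r=p+1$
gives $((p+1)^n-1)z=0$. That is, $p^{\nu+1}z=0$, and so $p^jz=0$. The same
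lemma with $r=p$ now gives $p^jaw=0$ in $K(X)$. Thus $p^m$ divides
$p^{j-1}a$, and $d(g)$ has order at most $p^{j-1}$. Since $D_k$ is cyclic,
the result follows.
\end{proof}

\section{Desuspending Multiples of the Transfer}

Let $j\geq1$. A based map $\alpha:\Sigma^{2j+1}L\to S^{2j+1}$ has an adjoint
$L\to\Omega^{2j+1}S^{2j+1}$. Its loop sum with the identity of $S^{2j+1}$ is
a map $L\to SG_{2j+2}$ of degree $1+h(\alpha)$. If $\alpha$ is only a map
to the localized sphere, then some multiple of it by an integer prime to
$p$ lifts to $S^{2j+1}$. By Lemma~\ref{algebra}(ii) and
Corollary~\ref{upper}, it follows that
\begin{equation}\label{realize}
|D_{2j+2}|\ \geq\ \text{order of }h(\alpha)
\qquad\text{for every }\alpha:\Sigma^{2j+1}L\to S^{2j+1}_{(p)} .
\end{equation}

Put $q=2(p-1)$, let $\Sym_p$ be the symmetric group, and let $Y$ be the
$p$-localization of $\Sigma B\Sym_p$. This space is simply connected, and
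its reduced homology is $\Z_p$ in degrees $q,2q,3q,\dots$ and zero
otherwise. By homology decomposition \cite[Section 4.H]{Hat} we may take
$Y$ to be the union of CW complexes
\[
Y_0=\text{point},\qquad Y_i=Y_{i-1}\cup CP_i,\qquad
P_i=S^{qi-1}\cup_pe^{qi}.
\]
Let $\kappa:\Sigma B\Z_p\to Y$ be a cellular map induced by
$\Z_p\subset\Sym_p$. Then
\begin{equation}\label{cells}
\kappa(\Sigma L^a)\subseteq Y_i\qquad\text{whenever } a+1<q(i+1).
\end{equation}

The transfer of the covering $B\Sym_{p-1}\to B\Sym_p$ sends $1$ to a class
in $\pi^0(B\Sym_p)$. Its Hurewicz image is the bundle associated to the
permutation representation, because the transfer in $K$-theory is the
direct image of bundles (\cite{KP}, \cite[Chapter 4]{AdI}). On $\Z_p$ this
representation is $w+p$. Subtracting $p$, suspending and localizing, we get
a stable map $\tau:Y\to S^1_{(p)}$ such that $h(\tau\kappa)=w$ on every
$L^a$.

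For any space $Z$, let $[p]$ be the self-map of $\Sigma Z=S^1\wedge Z$ given
by a fixed degree $p$ map of $S^1$. It represents $p$ times the identity.

\begin{lem}\label{compress}
For $i\geq1$, the self-map $[p]$ of $\Sigma Y_i$ is homotopic, relative to
$\Sigma Y_{i-1}$, to a map $c_i:\Sigma Y_i\to\Sigma Y_{i-1}$.
\end{lem}

\begin{proof}
Since $p$ is odd, $\pi_{qi+1}(\Sigma P_i)=\Z_p\otimes\Z_2=0$. So self-maps
of $\Sigma P_i$ are detected by homology, and $[p]$ is nullhomotopic on
$\Sigma P_i$. The characteristic map
$\chi:(C\Sigma P_i,\Sigma P_i)\to(\Sigma Y_i,\Sigma Y_{i-1})$ satisfies
$[p]\circ\chi=\chi\circ C[p]$. This composite is therefore nullhomotopic as
a map of pairs, and hence it deforms into $\Sigma Y_{i-1}$ relative to
$\Sigma P_i$.
\end{proof}

\begin{prop}\label{desuspend}
Fix $j\geq1$. For each $i\geq j$ there is a map
$\alpha_i:\Sigma^{2j}Y_i\to S^{2j+1}_{(p)}$ whose stable class is
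$p^{i-j}\tau|Y_i$, and which is nullhomotopic on $\Sigma^{2j}Y_{i-j}$ if
$i\geq2j$.
\end{prop}

\begin{proof}
By Serre's theorem on the double suspension \cite{Serre}, the map
$S^{2j+1}\to\Omega^\infty\Sigma^\infty S^{2j+1}$ is
$(2p(j+1)-3)$-connected at $p$. The dimension of $\Sigma^{2j}Y_j$ is only
$2pj+1$, so $\tau|Y_j$ desuspends to a map $\alpha_j$. Define
\[
\alpha_i=\alpha_j\circ\Sigma^{2j-1}(c_{j+1}\circ\cdots\circ c_i).
\]
In $\Sigma Y_i$ the composite $c_{j+1}\circ\cdots\circ c_i$ is homotopic to
$[p]^{i-j}$, so $\alpha_i$ has the stated stable class.

Likewise, on $\Sigma Y_j$ the map $[p]^j$ is homotopic to
$c_1\circ\cdots\circ c_j$, which is constant. Hence $p^j\alpha_j=0$.
Precomposition with a suspension is additive, so $p^j\alpha_i=0$ for all
$i\geq j$. Now let $i\geq2j$. Each of $c_{i-j+1},\dots,c_i$ equals $[p]$ on
$\Sigma Y_{i-j}$, so the restriction of $\alpha_i$ to $\Sigma^{2j}Y_{i-j}$
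is $p^j\alpha_{i-j}=0$.
\end{proof}

\begin{cor}\label{lower}
If $1\leq j\leq t$, then $|D_{2j+2}|\geq p^{\,j+m-t}$.
\end{cor}

\begin{proof}
By \eqref{cells}, $\kappa(\Sigma L)\subseteq Y_t$. The map
$\alpha_t\circ\Sigma^{2j}\kappa$ has Hurewicz image $p^{t-j}w$, which has
order $p^{\,j+m-t}$. Apply \eqref{realize}.
\end{proof}

When $n\equiv0$ mod $p-1$, this construction loses a factor of $p$ on the
top cell of $L$. The loss can be avoided for small $j$.

\begin{prop}\label{extra}
If $n\equiv0$ {\rm mod} $p-1$ and $1\leq j\leq\nu$, then
$|D_{2j+2}|\geq p^j$.
\end{prop}

\begin{proof}
Here $n=(p-1)(m+1)$ and $p^j$ divides $m+1$, so $m\geq 3^j-1\geq2j$. Put
\[
s=j(p-1)+1,\qquad A=L^{2(n-s)-1},
\]
and note that $n\geq2s$. By \eqref{cells}, $\kappa$ maps $\Sigma L^{2n-2}$
into $Y_m$ and $\Sigma A$ into $Y_{m-j}$. By Proposition~\ref{desuspend},
the map
\[
\alpha_m\circ\Sigma^{2j}\kappa:\Sigma^{2j+1}L^{2n-2}\longrightarrow
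S^{2j+1}_{(p)}
\]
factors up to homotopy through $\Sigma^{2j+1}(L^{2n-2}/A)$. Its Hurewicz
image is $p^{m-j}w$, which has order $p^j$ in $K(L^{2n-2})\cong K(L)$. By
\eqref{realize} it suffices to extend this map over $\Sigma^{2j+1}L$. We do
so by showing that $L^{2n-2}/A$ is a retract of $L/A$ up to homotopy.

Let $L'\cong L^{2s-1}$ be the lens subspace of $L$ given by the $s$ complex
coordinates which vanish on $A$, and let $H$ be the canonical line bundle
on $L'$, with class $x$. Then $L/A$ is the Thom space of $(n-s)H$, and
$TL'\oplus\R\cong sH$. Evaluation at $\zeta$ shows that $p^j(x-1)\in I^s$.
Since $p^j$ divides $n$, the bundle $nH$ is stably trivial, and so $(n-s)H$
represents the stable normal bundle of $L'$. Its real rank exceeds
$\dim L'$, so it is the normal bundle of an embedding of $L'$ in
$S^{2n-1}$. The Pontrjagin--Thom collapse $S^{2n-1}\to L/A$ has degree
$\pm1$. Together with the inclusion it gives a homology isomorphism
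\[
(L^{2n-2}/A)\vee S^{2n-1}\longrightarrow L/A
\]
of simply connected complexes. This is a homotopy equivalence, and it
yields the retraction.
\end{proof}

\section{Proofs of Theorems 1--3}

\begin{proof}{\sf (Theorems \ref{main} and \ref{sharp})}\quad
Proposition~\ref{surgery} shows that the $\theta_k$ are increasing
subgroups which detect tangential thickness. By \eqref{translate} and
Corollary~\ref{upper}, $\theta$ is cyclic of order at most $p^m$, and
$\theta_3=0$. We claim that for $0\leq j\leq t$,
\begin{equation}\label{orders}
|\theta_{2j+2}|=
\begin{cases}
p^{j-1}&\text{if $n\equiv0$ mod $p-1$ and $j>\nu$},\\
p^j&\text{otherwise}.
\end{cases}
\end{equation}
For $j=0$ this is the convention $\theta_2=0$. If $n\not\equiv0$ mod $p-1$,
then $t=m$, and the bounds in Corollaries~\ref{upper} and~\ref{lower} agree.
Suppose that $n\equiv0$ mod $p-1$. Then $t=m+1$, and $\nu<t$ because
$p^\nu$ divides $t$. For $j\leq\nu$ use Corollary~\ref{upper} and
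Proposition~\ref{extra}. For $\nu<j\leq m$ use Proposition~\ref{drop} and
Corollary~\ref{lower}. For $j=t$ use $|\theta|\leq p^m$ and
Corollary~\ref{lower}. This proves \eqref{orders}.

In all cases $|\theta_{2t+2}|=p^m$, which gives the order of $\theta$ and
part (i). Part (ii), with $j_0=\nu+1$, is read off from \eqref{orders}.
Part (iii) follows because $\theta_{2j}$ has index $1$ or $p$ in
$\theta_{2j+2}$. Finally, the upper bounds just used for $\theta_{2j+2}$
also hold for $\theta_{2j+3}$, unless $p=3$ and $n=2j+2$. Together with
(i), this gives the second assertion of Theorem~\ref{sharp}.
\end{proof}

\begin{proof}{\sf (Theorem \ref{qual})}\quad
Part (ii) is immediate from Theorem~\ref{main}. For part (i), we first show
that any two tangential homotopy equivalences $f,f':N\to M$ have the same
normal invariant. Write $f'\simeq uf$, where $u$ is a tangential
self-equivalence of $M$. On $K(M)$ the map $u^*$ permutes the powers of $x$,
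so it fixes $w$. By \eqref{translate} and Corollary~\ref{upper} it acts
trivially on $\theta$. The composition formula for normal invariants
\cite[Section 2]{MTW} therefore reads
\[
\eta(uf)=\eta(u)+(u^*)^{-1}\eta(f)=\eta(u)+\eta(f).
\]
In the same way $\eta(u^{p-1})=(p-1)\eta(u)$. Now $u^{p-1}$ induces the
identity on $\pi_1(M)$, so its degree is congruent to $1$ mod $p$ and hence
equals $1$. These two invariants classify self-maps of a lens space
\cite[Section 29]{Coh}, so $u^{p-1}$ is homotopic to the identity. Since
$\theta$ is a $p$-group, $\eta(u)=0$, and thus $\eta(f')=\eta(f)$.

Now choose $f:N\to M$ with
$\eta(f)\in\theta_{2j+2}\smallsetminus\theta_{2j}$. Then $N\times\R^{2j+2}$
and $M\times\R^{2j+2}$ are homeomorphic. A homeomorphism
$N\times\R^{2j}\to M\times\R^{2j}$ would give a tangential homotopy
equivalence $f'$ of thickness $\leq2j$. Then $\eta(f')\in\theta_{2j}$, where
for $j=1$ we use $\theta_3=0$. This contradicts $\eta(f')=\eta(f)$.
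\end{proof}

\section{Comments on the Excluded Case}

The exception in Theorem~\ref{sharp} is genuine, as one sees from a theorem
of Haefliger which was not needed above. Let $p=3$, $n=2j$ and $k=2j+1$, so
that $t=j$ and $\dim M=2k-3$. By \cite{Hae}, the triad groups
$\pi_i(SG;SO,SG_k)$ vanish for $i\leq2k-3$. In this range $\pi_i(SG,SG_k)$
is thus a quotient of $\pi_i(SO,SO_k)$, which is a finite $2$-group because
$k$ is odd. Hence $[M,SG_k]\to[M,SG]$ is onto after localization at $3$, and
$\theta_{2j+1}=\theta=\theta_{2j+2}$. On the other hand, $j\geq2$ and
$3^\nu$ divides $j$, so $j\neq\nu+1$. Therefore
$\theta_{2j+1}\neq\theta_{2j}$.

\end{document}
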